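\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\maxplus}{\mathbb{R}_{\max}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\size}{\operatorname{\mathsf{size}}}
\newcommand{\scc}{\textsc{Scc}}

\title{A direct proof of the tropical extremality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tropical double description method of Allamigeon, Gaubert and Goubault rests on the following theorem: a vector of a tropical polyhedral cone is extreme if and only if a directed hypergraph, built from the active constraints, has a least strongly connected component. We prove this theorem directly from the definitions. The argument identifies the sets of coordinates which can be decreased without leaving the cone, and needs no tangent cone, localization or reduction to Boolean vectors. We also give a twelve-line algorithm computing the minimal components of a directed hypergraph, with a short proof of correctness. It can be implemented in linear time, where the earlier bound was almost linear.
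\end{abstract}

\section*{Introduction}

A tropical polyhedral cone is the solution set of finitely many inequalities which are linear over the max-plus semiring $\maxplus=\mathbb{R}\cup\{-\infty\}$, where $\max$ plays the role of addition and $+$ that of multiplication.

Convexity over this semiring goes back at least to Zimmermann~\cite{Zim77}, and Develin and Sturmfels~\cite{DS04} linked it to tropical geometry. Butkovi\v{c} and Heged\"us~\cite{BH84} showed how to obtain generators of a cone by treating its constraints one at a time. Gaubert and Katz~\cite{GK07}, and Butkovi\v{c}, Schneider and Sergeev~\cite{BSS07}, proved that the extreme rays suffice to generate the cone. One is thus led to ask how an extreme vector can be recognized from the constraints.

Allamigeon, Gaubert and Goubault answered this question in terms of the strongly connected components of a directed hypergraph~\cite[Th.~3.7]{AGG10}. This criterion is the key result of their double description method, and the main theorem of the journal version~\cite{AGG13}. The proof given there, which is the simplest one we know of in the general case, is a chain of reductions. Extremality is shown to be local, the vector is brought to full support, the cone is replaced by a tangent cone, the tangent cone is replaced by its Boolean elements, and these are finally related to reachability. That the criterion can be checked in almost linear time~\cite[Th.~3.8]{AGG10} is established in a separate article of Allamigeon~\cite{All14}, by extending Tarjan's depth-first search.

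\medskip\noindent\emph{Contributions.}
We replace the chain of reductions by a single statement (Prop.~\ref{prop:main}): the sets of coordinates on which an element of the cone lying below $g$ can differ from $g$ are exactly the invariant sets of the hypergraph. The criterion follows in a few lines (Th.~\ref{th:main}), for arbitrary constraints and arbitrary support. This proof occupies Sect.~\ref{sec:criterion} and uses no earlier result. In Sect.~\ref{sec:algo}, we compute the minimal components by a search without recursion or backtracking. A standard union-find structure then gives the known almost linear bound, and that of Gabow and Tarjan gives a linear one (Th.~\ref{th:algo}), which we have not found in the literature. Sect.~\ref{sec:ddm} applies these results to the double description method. The origin of the ideas is discussed next to each proof.

\section{Definitions: tropical cones and directed hypergraphs}\label{sec:def}

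Vectors of $\maxplus^d$ are ordered coordinatewise, and $x\oplus y$ is the coordinatewise maximum of $x$ and $y$. The \emph{support} of $x$ is $\supp(x):=\{i\mid x_i>-\infty\}$, and $x$ is \emph{non-zero} if its support is nonempty. The symbols $+$ and $-$ keep their usual meaning.

Let $A=(a_{ki})$ and $B=(b_{ki})$ be $n\times d$ matrices over $\maxplus$. We set $A_kx:=\max_i(a_{ki}+x_i)$ and $B_kx:=\max_i(b_{ki}+x_i)$, and consider the \emph{polyhedral cone}
\[
\CC:=\{\,x\in\maxplus^d\mid A_kx\le B_kx\ \text{ for } 1\le k\le n\,\}.
\]
A non-zero vector $g\in\CC$ is \emph{extreme} if it cannot be written as $x\oplus y$ with $x,y\in\CC\setminus\{g\}$.

A \emph{directed hypergraph} $\HH=(N,E)$ consists of a finite set $N$ of nodes and a set $E$ of hyperedges. Each hyperedge $e$ has a \emph{tail} $T(e)\subset N$ and a \emph{head} $H(e)\subset N$. We set $\size(\HH):=|N|+\sum_{e}(|T(e)|+|H(e)|)$. A set $Z\subset N$ is \emph{invariant} if
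\[
T(e)\subset Z\ \Longrightarrow\ H(e)\subset Z\qquad\text{for all } e\in E .
\]
The set $N$ is invariant, and so is any intersection of invariant sets. The nodes \emph{reachable} from $u$ are obtained by starting with $u$ and repeatedly adding the head of a hyperedge whose whole tail has been obtained. In other words, they form the smallest invariant set $R(u)$ containing $u$. In particular, reachability is transitive.

The \emph{strongly connected components} (\scc{}s) are the classes of mutually reachable nodes. They are ordered by $C\preceq C'$ if the nodes of $C$ are reachable from those of $C'$. Thus there is a least \scc{} precisely when some node is reachable from every node. Such a node is called a \emph{sink}.

Fix now a non-zero vector $g\in\CC$. The constraint $k$ is \emph{active} if $A_kg=B_kg>-\infty$, and we then set
\[
T_k:=\{\,j\mid b_{kj}+g_j=B_kg\,\},\qquad H_k:=\{\,i\mid a_{ki}+g_i=A_kg\,\}.
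\]
These are nonempty subsets of $\supp(g)$. The \emph{tangent hypergraph} $\HH(g,\CC)$ has node set $\supp(g)$, and a hyperedge with tail $T_k$ and head $H_k$ for every active $k$. This is the definition of~\cite{AGG13}. In~\cite{AGG10} the same object is obtained by first deleting the coordinates outside $\supp(g)$.

\section{Reading extremality from the active constraints}\label{sec:criterion}

\subsection{The elements of the cone lying below a given vector}

Only vectors $x\le g$ can occur in a decomposition of $g$. For such a vector, let
\[
D(x):=\{\,i\mid x_i<g_i\,\}\subset\supp(g).
\]

\begin{proposition}\label{prop:main}
The invariant sets of $\HH(g,\CC)$ are exactly the sets $D(x)$ with $x\in\CC$ and $x\le g$.
\end{proposition}

\begin{proof}
Let $x\in\CC$ with $x\le g$, and let $k$ be active with $T_k\subset D(x)$. Every term attaining the maximum in $B_kg$ decreases strictly when $g$ is replaced by $x$, and no term increases. Hence
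\[
A_kx\le B_kx<B_kg=A_kg .
\]
So every term attaining the maximum in $A_kg$ has decreased strictly, that is, $H_k\subset D(x)$. Thus $D(x)$ is invariant.

Conversely, let $Z$ be invariant. Choose $\varepsilon>0$ such that $a_{ki}+g_i\le B_kg-\varepsilon$ for each of the finitely many pairs $(k,i)$ with $a_{ki}+g_i<B_kg$. Define $x$ by subtracting $\varepsilon$ from the coordinates of $g$ indexed by $Z$. Then $x\le g$, $D(x)=Z$, and $B_kx\ge B_kg-\varepsilon$ for all $k$. We must check that $a_{ki}+x_i\le B_kx$ for all $k$ and $i$. This is clear if $a_{ki}+x_i\le B_kg-\varepsilon$. Otherwise, since $g\in\CC$, the choice of $\varepsilon$ forces $a_{ki}+g_i=B_kg>-\infty$ and $i\notin Z$. So $k$ is active and $H_k\not\subset Z$. By invariance, some $j\in T_k$ lies outside $Z$, and then $B_kx\ge b_{kj}+g_j=B_kg=a_{ki}+x_i$.
\end{proof}

\subsection{The criterion}

The equivalence of (i) and (iii) below is \cite[Th.~3.7]{AGG10} and \cite[Th.~1]{AGG13}.

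\begin{theorem}\label{th:main}
For a non-zero vector $g$ of a polyhedral cone $\CC$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ is extreme in $\CC$;
\item[(ii)] any two nonempty invariant sets of $\HH(g,\CC)$ intersect;
\item[(iii)] the \scc{}s of $\HH(g,\CC)$ have a least element.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $g=x\oplus y$ with $x,y\neq g$ if and only if $x,y\le g$ and the sets $D(x)$, $D(y)$ are nonempty and disjoint. So (i) and (ii) are equivalent by Prop.~\ref{prop:main}.

If (iii) holds, there is a sink. It belongs to every $R(u)$, hence to every nonempty invariant set, which gives (ii). If (ii) holds, let $M$ be an inclusion-minimal nonempty invariant set. For every node $u$, the set $M\cap R(u)$ is nonempty and invariant, hence equal to $M$. So the nodes of $M$ are sinks, which gives (iii).
\end{proof}

As an illustration, take the cone used as an example in~\cite{AGG10}:
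\[
x_3\le x_1+2,\qquad x_1\le\max(x_2,x_3),\qquad x_1\le x_3+2,\qquad x_3\le\max(x_1,x_2-1).
\]
At $(2,2,0)$ the hyperedges are $\{2\}\to\{1\}$ and $\{3\}\to\{1\}$. Node $1$ is a sink, so this vector is extreme. At $(0,1,0)$ the only hyperedge is $\{1,2\}\to\{3\}$, and the sets $\{1\}$ and $\{2\}$ are invariant and disjoint. The proof, with $\varepsilon=1$, produces the decomposition $(0,1,0)=(-1,1,0)\oplus(0,0,0)$.

The finer criterion of \cite[Th.~3.5]{AGG10} follows as well. The vector $g$ is said to be \emph{extreme of type $t$} if it is the only $x\in\CC$ such that $x\le g$ and $x_t=g_t$. This requires $t\in\supp(g)$, as the zero vector shows. The \emph{tangent cone} consists of the $y\in\maxplus^{\supp(g)}$ satisfying $\max_{i\in H_k}y_i\le\max_{j\in T_k}y_j$ for all active $k$.

\begin{corollary}
For $t\in\supp(g)$, the following are equivalent: \textup{(a)} $g$ is extreme of type $t$; \textup{(b)} the only vector $y$ of the tangent cone with entries in $\{-\infty,0\}$ and $y_t=0$ is $(0,\dots,0)$; \textup{(c)} $t$ is a sink of $\HH(g,\CC)$.
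\end{corollary}

\begin{proof}
Each assertion says that every nonempty invariant set contains $t$. For (a), this is Prop.~\ref{prop:main}. For (b), a vector $y$ with entries in $\{-\infty,0\}$ lies in the tangent cone exactly when $\{i\mid y_i=-\infty\}$ is invariant. For (c), it is the definition of $R(u)$.
\end{proof}

\paragraph{\textit{Earlier approaches.}}
The propagation along hyperedges in the first half of Prop.~\ref{prop:main} is the one applied in \cite[Prop.~3.6]{AGG10} to the Boolean elements of the tangent cone. The point here is that it applies to the elements of $\CC$ themselves, however far below $g$ they lie and whatever their support. For the converse, one explicit vector per invariant set is enough, so no neighborhood of $g$ has to be described. This is why the intermediate reductions disappear.

Arguments which decrease coordinates have been used for particular cones. Allamigeon, Gaubert and Katz~\cite{AGK11} use a one-coordinate version of both halves of Prop.~\ref{prop:main} for polar cones, and Sergeev and Wang~\cite{SW21} argue in a related way for cones of supereigenvectors. Allamigeon and Katz~\cite[Prop.~17]{AK13} show that reachability in tangent hypergraphs depends only on the cone. The term ``invariant set'' is taken from Akian, Gaubert and Hochart~\cite{AGH20}, whose conditions on disjoint dominions for nonlinear eigenproblems are similar in form to~(ii).

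\section{Computing the minimal components}\label{sec:algo}

A finite ordered set has a least element if and only if it has exactly one minimal element. To apply Th.~\ref{th:main}, it is therefore enough to list the minimal \scc{}s of a hypergraph $\HH=(N,E)$.

We may assume that all heads and tails are nonempty, as they are in tangent hypergraphs. Indeed, hyperedges with empty head can be discarded. If a remaining hyperedge has an empty tail, pick a node $z$ in its head, replace all empty tails by $\{z\}$, and add a hyperedge $\{u\}\to\{z\}$ for each $u\in N$. The nonempty invariant sets are unchanged, and the size grows by at most a constant factor.

The algorithm is given in Fig.~\ref{fig:algo}. It numbers the nodes in the order in which it visits them, and keeps the visited nodes partitioned into intervals of this order, called \emph{blocks}. Each block $K$ carries a list $L(K)$ of nodes, possibly with repetitions. A \emph{round} is one execution of Lines~2--9. The merges of a round involve only blocks created in that round.

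\begin{figure}[ht]
\centering\small
\begin{tabular}{rl}
 & \textbf{procedure} \textsc{MinimalSccs}$(N,E)$\\
1 & \quad \textbf{for each} $u\in N$, \textbf{if} $u$ is not yet visited:\\
2 & \qquad \textsc{Visit}$(u)$\\
3 & \qquad \textbf{loop}\\
4 & \qquad\quad $K\leftarrow$ the last block\\
5 & \qquad\quad \textbf{if} $L(K)$ is empty, report $K$ and end the round\\
6 & \qquad\quad remove one entry $w$ from $L(K)$\\
7 & \qquad\quad \textbf{if} $w$ is not yet visited, \textsc{Visit}$(w)$\\
8 & \qquad\quad \textbf{else if} $w$ was visited before $u$, end the round\\
9 & \qquad\quad \textbf{else} merge the last two blocks, joining their lists, while $w$ is not in the last one\\[1ex]
 & \textbf{procedure} \textsc{Visit}$(w)$\\
10 & \quad give $w$ the next number, and create a last block $\{w\}$ with an empty list\\
11 & \quad \textbf{for each} $e\in E$ such that $w\in T(e)$ and all of $T(e)$ is now visited:\\
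12 & \qquad append $H(e)$ to the list of the block containing the first visited node of $T(e)$
\end{tabular}
\caption{Listing the minimal \scc{}s of a directed hypergraph}\label{fig:algo}
\end{figure}

Contracting cycles along a search path is a classical technique for digraphs (see~\cite{TZ22}), and the use of intervals is due to Gabow~\cite{Gab00}. Attaching a hyperedge to the first visited node of its tail is an idea of Allamigeon~\cite{All14}. The simplification with respect to~\cite{All14} is that the search never backtracks. As soon as the nodes of a round are known to reach a minimal \scc{}, the round is abandoned, together with its unread lists.

For a block $K$, let $K^+$ be the set of nodes lying in $K$, in a later block, or in $L(K)$.

\begin{lemma}\label{lem:inv}
Whenever Line~4 is reached, every block $K$ of the current round satisfies:
\begin{enumerate}
\item[(a)] $K^+\subset R(v)$ for all $v\in K$;
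\item[(b)] $H(e)\subset K^+$ for every hyperedge $e$ whose tail is entirely visited and has its first visited node in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
After Line~2, the only block of the round is $\{u\}$, and its list consists of the heads of the hyperedges with tail $\{u\}$. So (a) and (b) hold. Suppose that they hold at Line~4, and that $w$ is then removed from the list of the last block. By (a) and transitivity, $w$ is reachable from every node visited in the round.

If Line~7 applies, $w$ becomes the last block. This preserves (a), and no set $K^+$ loses an element. When Line~12 appends $H(e)$ to the list of a block $K$ of the round, $T(e)$ lies in $K$ and the later blocks. So for $v\in K$ we have $T(e)\subset R(v)$, hence $H(e)\subset R(v)$, and (a) is preserved. The hyperedges newly concerned by (b) are all treated at Line~12, so (b) holds too.

If Line~9 applies, the block containing $w$ and all later blocks are replaced by their union $J$. Every node of $J$ reaches $w$, and $w$ reaches every node of $J$ by (a). So the nodes of $J$ are mutually reachable. Moreover, since $w\in J$, the set $J^+$ is the union of the former sets $K^+$ over the merged blocks $K$. Hence $J$ satisfies (a) and (b). For the earlier blocks, nothing changes.
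\end{proof}

The running time depends on a union-find structure. With the standard one, $m$ operations on $p$ elements take time $O((m+p)\alpha(p))$, where $\alpha$ is the inverse Ackermann function~\cite{Tar75}. Gabow and Tarjan~\cite{GT85} treat the following special case. A rooted tree on $p$ nodes is given in advance, and its nodes initially form singleton sets. One operation unites the set of a node with that of its parent, and the other returns the node nearest to the root in the set of a given node. Then any $m$ operations can be performed on-line in time $O(m+p)$ on a random access machine with words of logarithmic length.

\begin{theorem}\label{th:algo}
\textsc{MinimalSccs} reports every minimal \scc{} of $\HH$ exactly once, and nothing else. It can be implemented in time
\begin{enumerate}
\item[(1)] $O(\size(\HH)+|N|\,|E|)$ with arrays and linked lists only;
\item[(2)] $O(\size(\HH)\,\alpha(|N|))$ with the standard union-find structure;
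\item[(3)] $O(\size(\HH))$ with the structure of Gabow and Tarjan.
\end{enumerate}
\end{theorem}

\begin{proof}
Each hyperedge is treated once at Line~12, and each iteration of the loop consumes a list entry or ends the round. So the algorithm terminates.

A reported block $K$ satisfies $K^+=K$. It is invariant by Lemma~\ref{lem:inv}(b), so (a) gives $R(v)=K$ for all $v\in K$. Hence $K$ is a minimal \scc{}. Blocks reported in different rounds are disjoint. Conversely, by (a), all nodes of a round reach the last block of that round. This block is either reported or reaches a node of an earlier round (Line~8). By induction on the rounds, every node reaches a reported \scc{}. A minimal \scc{} reaches no other \scc{}, so it must be reported.

For the running time, store for each node the hyperedges whose tail contains it, and for each hyperedge the first visited node of its tail and the count of unvisited ones. Keep the first numbers of the blocks on a stack, and store $L(K)$ as a linked list at the first number of $K$. The tests of Lines~7--9 then take constant time, as does each merge. There are fewer than $|N|$ merges and at most $\sum_e|H(e)|$ list entries. So the total time is $O(\size(\HH))$, apart from the $|E|$ searches for a block at Line~12. Performing each search by scanning the stack gives (1), and maintaining the blocks by union-find gives (2). For (3), take as tree the path $1,2,\dots,|N|$ rooted at $1$. A merge unites the set of the first number $i$ of the last block with that of its parent $i-1$, and a search returns the first number of a block.
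\end{proof}

Bound (2) is \cite[Th.~3.8]{AGG10}. For a cone given by two matrices, the elementary version (1) already improves on the $O(nd\,\alpha(d))$ test of that paper.

\begin{corollary}\label{cor:test}
Whether a vector is extreme in a cone of $\maxplus^d$ defined by $n\ge1$ inequalities can be decided in $O(nd)$ operations, without any union-find structure.
\end{corollary}

\begin{proof}
The hypergraph $\HH(g,\CC)$ has at most $d$ nodes and $n$ hyperedges, and is built in $O(nd)$ operations. Apply Th.~\ref{th:main} and Th.~\ref{th:algo}(1).
\end{proof}

\section{Application to the double description method}\label{sec:ddm}

The method of~\cite{AGG10} adds the constraints one by one. At each step it forms the candidates described below and keeps the extreme ones, which still generate the cone by~\cite{GK07,BSS07}. The following statement is \cite[Th.~4.1]{AGG10}, and we include a proof for completeness. Here $\lambda x$ denotes the \emph{multiple} $(\lambda+x_i)_i$ of $x$, and $ax:=\max_i(a_i+x_i)$ for a row vector $a$. A set $G$ \emph{generates} the cone of all finite $\oplus$-sums of multiples of its elements.

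\begin{proposition}
Let $\KK$ be generated by a finite set $G$, and let $a,b$ be row vectors. Set $G^{\le}:=\{g\in G\mid ag\le bg\}$ and $G^{>}:=G\setminus G^{\le}$. Then $\{x\in\KK\mid ax\le bx\}$ is generated by $G^{\le}$ together with the candidates $(ah)g\oplus(bg)h$, for $g\in G^{\le}$ and $h\in G^{>}$.
\end{proposition}

\begin{proof}
A candidate $y$ lies in $\KK$ and satisfies $ay=ah+bg\le by$. Conversely, let $x\in\KK$ with $ax\le bx$. Rescaling the generators only rescales the candidates, so we may assume that $x$ is the $\oplus$-sum of a subset $S$ of $G$. Let $h\in S\cap G^{>}$, and choose $g\in S$ with $bg=bx$. Then $ag\le ax\le bg$, so $g\in G^{\le}$, and $-\infty<ah\le ax\le bg$. The vector $y:=(ah-bg)g\oplus h$ is thus a multiple of a candidate, and $h\le y\le x$. Replacing each such $h$ by the corresponding $y$ leaves the sum equal to $x$.
\end{proof}

\paragraph{\textit{Complexity analysis.}}
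One step has at most $|G|^2$ candidates. By Cor.~\ref{cor:test}, forming and testing them takes $O(nd\,|G|^2)$ operations, in place of the $O(nd\,\alpha(d)\,|G|^2)$ of~\cite{AGG10}.

\end{document}
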